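\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,framed}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\title{Near-Optimal Combinatorial Diffusion Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a diffusion auction, the seller reaches buyers only through the invitations of other buyers, who compete with the people they invite. No such auction is at once incentive-compatible, individually rational, efficient and free of deficit, and none is revenue-optimal on all networks. We prove that both obstacles vanish asymptotically as the supply grows. Suppose there are $m$ goods with $k$ copies each, and at most $n$ buyers with arbitrary valuations over sets of goods. If $k\geq \mathrm{poly}(m,\log n,1/\varepsilon)$, there is a prior-free, universally incentive-compatible and individually rational auction that never runs a deficit and obtains a $1-\varepsilon$ fraction of the optimal welfare of the whole network. This holds for every network and every valuation profile. Under the same supply condition, for i.i.d.\ valuations, a second auction earns a $1-\varepsilon$ fraction of the revenue of an optimal seller with direct access to every buyer. For welfare, a supply of $\Omega(\log n)$ is necessary.
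\end{abstract}

\section{Introduction}
A seller of tickets, licences or computing capacity usually knows few of her potential customers. The others could hear of the sale from their friends, but an ordinary auction punishes a bidder for bringing in a rival. \emph{Diffusion auctions}, introduced in \cite{li17}, make it a dominant strategy both to bid truthfully and to invite all of one's neighbors. Their purpose is to give the seller the welfare and the revenue of the whole network. The basic question is how much of either can actually be obtained.

The exact answers are negative. Li, Hao and Zhao \cite{li20} characterized incentive-compatible single-item diffusion auctions and showed that efficiency and individual rationality force a deficit; see also \cite{tak19}. For one item, deterministic auctions without deficit cannot even approximate the welfare \cite{li22}. No auction is revenue-optimal on all networks \cite{zzz23}.

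With several items, even incentive-compatibility has proved delicate. Mechanisms have been proposed for identical units \cite{zhao18,kaw20,liu22,fang23} and for combinatorial valuations \cite{fang24,li24,guo25}. To our knowledge, none of those that avoid a deficit guarantees a constant fraction of the network's optimal welfare. The closest welfare result is that of \cite{zhang26}, which gives randomized single-item and multi-unit auctions for values in $[0,1]$. Its notion of approximation is not purely multiplicative: on a path with values $0$ and $v$, its basic mechanism has welfare $v^2$. Revenue approximations are known for a single item, with ratios that depend on the prior \cite{zzz23} or on the number of the seller's neighbors \cite{huang25}.

This paper shows that \emph{diffusion is almost free when the supply is polylogarithmic in the size of the network} and polynomial in the number of distinct goods. Theorem~\ref{thm:welfare} obtains a $1-\varepsilon$ fraction of the optimal welfare with no deficit. It assumes nothing about the network, the range of the values, or complementarities between goods. The same auction earns the competitive revenue of the whole network, up to $\varepsilon$ times the optimal welfare. Theorem~\ref{thm:revenue} obtains a $1-\varepsilon$ fraction of the optimal Bayesian revenue for any i.i.d.\ prior. Both results appear to be new already for identical units.

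Both auctions let each buyer keep offers that she could have obtained by inviting fewer neighbors. This settles the incentives, but may oversell the goods. Our main tool is a \emph{score} that decides which offers are made. On every network almost all buyers score high, while on any one path few buyers can score high by cutting the path.

Several other ingredients are borrowed. Critical nodes come from \cite{li17}. Ordering buyers by distance, and paying losers a fraction of a high bid, appear in \cite{tak19}. Random rounding of a market statistic is the consensus technique of \cite{gh03}, and testing its stability follows \cite{dl09}. Stable dual prices for goods in large supply are used in \cite{hsu16}. We also use logit demand \cite{mcf74} and the ex ante relaxation \cite{alaei14}. The inequality behind Lemma~\ref{lem:path} is a one-sided form of the exponential integrability of the Marcinkiewicz integral \cite{zyg69}, and we prove it directly.

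Section 2 gives the model. Section 3 develops the score. Section 4 treats welfare and budget balance, and Section 5 treats revenue.

\section{Preliminaries}
A seller $s$ has $k$ copies of each of $m$ goods. Potential buyers have labels in $\{1,\dots,n\}$, where only the bound $n$ is public. Buyer $i$ has a private type $(v_i,r_i)$. Here $r_i$ is her set of out-neighbors in a digraph, and $v_i:2^{[m]}\to\mathbb R_{\geq0}$ is any function with $v_i(\emptyset)=0$. Thus she receives at most one copy of each good. A demand for up to $d$ copies can be modeled by splitting a good into $d$ goods.

Buyer $i$ reports a valuation and a set $r_i'\subseteq r_i$. The \emph{participants} are the buyers reachable from $s$ along reported edges, and $N$ denotes their set. A mechanism sees only their reports. It assigns them bundles and payments, and it is \emph{feasible} if it never uses more than $k$ copies of a good. Utility is value minus payment. Reported valuations are also written $v_i$.

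\begin{defn}
A mechanism is \emph{incentive-compatible} (IC) if reporting $(v_i,r_i)$ maximizes $i$'s utility whatever the others report. It is \emph{individually rational} (IR) if reporting $v_i$ with any $r_i'$ gives nonnegative utility. It is \emph{weakly budget balanced} (WBB) if the sum of the payments is always nonnegative.
\end{defn}

These are the notions of \cite{li20}. A randomized mechanism has a property \emph{universally} if it has it for every outcome of its coins.

For a set $U$ of buyers, let $W(U)$ be the optimal \emph{fractional} welfare. It is the maximum of $\sum_{i\in U,S}x_{iS}v_i(S)$ over $x\geq0$ with $\sum_Sx_{iS}\leq1$ for each buyer $i$ and $\sum_{i,S\ni\ell}x_{iS}\leq k$ for each good $\ell$. It is at least the welfare of any allocation. Writing $q(S)=\sum_{\ell\in S}q_\ell$, linear programming duality gives
\begin{equation}\label{eq:dual}
W(U)=\min_{q\geq0}\Big\{\sum_{i\in U}\max_S\big(v_i(S)-q(S)\big)+k\|q\|_1\Big\}.
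\end{equation}
A minimizer is a \emph{competitive price vector}. Put $a_i=\max_Sv_i(S)$ and $A(U)=\max_{i\in U}a_i$, with $A(\emptyset)=0$. Then $A(U)\leq W(U)\leq nA(U)$.

A participant $i$ is \emph{critical} for a participant $j$ if every reported path from $s$ to $j$ contains $i$. Let $D_i$ be the set of such $j$, including $i$, and let $O_i=N\setminus D_i$. The sets $D_i$ are the subtrees of a tree rooted at $s$, the \emph{critical tree} (or dominator tree). In particular, for distinct $i,j$ we have $i\in O_j$ or $j\in O_i$. The \emph{queue} orders the participants by distance from $s$, with ties broken by label. The buyers before $i$ in the queue are her \emph{predecessors}.

For $0<\varepsilon\leq1/2$, our supply condition is
\begin{equation}\label{eq:supply}
k\geq\Big(\frac{m+\ln n}{\varepsilon}\Big)^{C},
\end{equation}
where $C$ is a sufficiently large absolute constant. In the proofs we take $\varepsilon$ below a small constant and allow errors $O(\varepsilon)$, since rescaling $\varepsilon$ only changes $C$. All implied constants are absolute and independent of $C$. Call a quantity \emph{moderate} if it is at most $(m+\ln(nk)+1/\varepsilon)^{O(1)}$. We use \eqref{eq:supply} only to ensure that the finitely many moderate quantities below are at most $k^{1/12}$. Finally, set
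\[
\delta=\varepsilon^2,\qquad g=k^{1/2},\qquad H=\lceil k^{3/4}\rceil,\qquad K=2mk,\qquad k_0=k-\lceil\delta k\rceil .
\]

\section{Incentive-Compatible Offers}
Consider a path with $k$ low bidders followed by $k$ high bidders. Each low bidder can cut the path and make the market look cheap. If all of them would then be served, all of them must be served or compensated on the full path. Some buyers must therefore be refused. We cannot simply refuse those who invite nobody, because in a star nobody invites anyone. This section gives a rule that works on every graph.

\begin{defn}[View]
For $r\subseteq r_i'$ with $|r|\leq2$, the set of buyers other than $i$ who would participate if $i$ invited only $r$ is a \emph{view} of $i$. In particular, $O_i$ is a view.
\end{defn}

\begin{lemma}\label{lem:view}
Let $i$ be a participant and $U$ a view of $i$.
\begin{itemize}
\item[(a)] The buyers $j$ critical for $i$, their sets $O_j$, and the predecessors of $i$ do not depend on $i$'s report. The predecessors lie in $O_i$.
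\item[(b)] $O_i\subseteq U$. If $j\in N\setminus(U\cup\{i\})$, then $U\cup\{i\}\subseteq O_j$.
\item[(c)] If $j\in U\cap D_i$, then $D_j\subseteq U$. Any one or two buyers of $D_i\setminus\{i\}$ lie in a common view.
\end{itemize}
\end{lemma}
\begin{proof}
A simple path from $s$ to $i$ uses no edge out of $i$. Neither does a path from $s$ that avoids a buyer critical for $i$. A path that does use such an edge is longer than the distance to $i$. These facts give (a) and $O_i\subseteq U$. The paths that reach $U\cup\{i\}$ in the view avoid every buyer outside this set, which completes (b).

Let $j\in D_i\setminus\{i\}$. A simple path from $s$ to a member of $D_j$ visits $i$ before $j$, so its part after $j$ exists in every view. Also, a simple path to $j$ uses exactly one edge out of $i$, so one invitation suffices to retain $j$. This proves (c).
\end{proof}

A \emph{tariff} $\sigma$ specifies, for each label and each valuation, a bundle called the buyer's \emph{demand}, a payment, and whether the buyer is \emph{active}. A buyer with nonempty demand must be active. A \emph{tariff rule} maps each set $U$ of buyers, with their valuations, to a tariff $\sigma(U)$ or to a failure symbol $\bot$. All coins are regarded as fixed in this section.

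\begin{defn}[Score]
Fix a tariff $\sigma$, and let $\mu(V)$ count the active buyers in $V$. Let $j_1,\dots,j_{d-1}$ be the active buyers other than $i$ that are critical for $i$, listed from the seller downward, and let $j_d=i$. For a view $U$ of $i$, put $c_0=0$, $c_u=\mu(O_{j_u})$ and $M=\mu(U)+1$. The score of $U$ is
\[
\Psi_\sigma(i,U)=\big(1+(M-c_d-1)^2\big)\prod_{u=1}^d\Big(1+\Big(\frac{c_u-c_{u-1}}{M-c_u}\Big)^2\Big).
\]
\end{defn}

\begin{defn}[Offer]\label{def:offer}
A view $U$ of $i$ with $\sigma=\sigma(U)\neq\bot$ is \emph{admitted} if
\begin{itemize}
\item[(i)] $\Psi_\sigma(i,U)\geq g$,
\item[(ii)] $M\leq K$, and
\item[(iii)] each good is demanded under $\sigma$ by fewer than $k_0$ predecessors of $i$.
\end{itemize}
Buyer $i$ is \emph{offered} the tariffs of her admitted views.
\end{defn}

Lemma~\ref{lem:view}(a) immediately gives the source of our incentive guarantees.

\begin{prop}\label{prop:mono}
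The set of tariffs offered to $i$ does not depend on her valuation or on whether she is active. It can only grow with $r_i'$.
\end{prop}

We first show that few buyers score low. For a fixed tariff, the \emph{active tree} has root $s$, and the parent of an active buyer is her nearest active proper ancestor in the critical tree, or $s$ if there is none. Its subtree sizes are $z_i=\mu(D_i)$ and $z_s=\mu(N)$.

\begin{lemma}\label{lem:tree}
For each active $i$, let $U_i$ be a view that contains a largest child of $i$ in the active tree, if she has a child. Then $\sum_{i\text{ active}}1/\Psi_\sigma(i,U_i)\leq1$.
\end{lemma}
\begin{proof}
Let $\hat z_i$ be the size of a largest child of $i$, or $0$ if there is none. Send a unit of mass down from $s$. A node $i$ passes to its child $j$ the fraction
\[
\frac{z_j^2}{z_j^2+(z_i-z_j)^2}
\]
of what it receives, and a buyer $i$ keeps the fraction $1/(1+\hat z_i^2)$.

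These fractions sum to at most one. Indeed, suppose $i$ has $e\geq1$ children, and let $Z$ be the sum of their squared sizes. At the root, every denominator is at least $Z$. At a buyer, $z_i-z_j$ is one plus the total size of the other children. So every denominator is at least $Z+1+2(e-1)\geq Z+e\geq Z(1+\hat z_i^{-2})$, and the fraction passed on is at most $\hat z_i^2/(1+\hat z_i^2)$.

In the view $U_i$, with $j_0=s$, we have $c_u-c_{u-1}=z_{j_{u-1}}-z_{j_u}$ and $M-c_u\leq z_{j_u}$. By Lemma~\ref{lem:view}(c), $M-c_d-1\geq\hat z_i$. Hence the mass kept by $i$ is at least $1/\Psi_\sigma(i,U_i)$.
\end{proof}

The next lemma goes in the opposite direction: few buyers can score high by cutting a given path.

\begin{lemma}\label{lem:path}
Fix a tariff $\sigma$ and a downward path from $s$ in the critical tree. At most $7Kg^{-1/6}$ active buyers on the path have a view that omits their successor on the path and satisfies (i) and (ii) for $\sigma$.
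\end{lemma}
\begin{proof}
List the active buyers on the path as $j_1,j_2,\dots$, and put $c_0=0$, $c_u=\mu(O_{j_u})$ and $I_u=(c_{u-1},c_u]$. Define $e_u(x)=0$ for $x\leq c_u$, and
\[
e_u(x)=\Big(1+\Big(\frac{|I_u|}{x-c_u}\Big)^2\Big)^{1/6}-1\quad\text{for }x>c_u .
\]
Let $J(x)=\prod_u(1+e_u(x))$. It is integrable on $(0,K]$, because the nonempty intervals $I_u$ have distinct right endpoints and each singularity has order $1/3$. We have $\int e_u=\kappa|I_u|$, where
\[
\kappa=\int_0^\infty\big((1+z^{-2})^{1/6}-1\big)dz
\leq\int_0^1\big(2^{1/6}z^{-1/3}-1\big)dz+\int_1^\infty\frac{dz}{6z^2}<\frac67 .
\]
Telescoping gives $J(x)=1+\sum_ue_u(x)\prod_{w<u}(1+e_w(x))$. Each $e_w$ is nonincreasing to the right of $c_w$. So for $x>c_u$, the product in the $u$th term is at most $J(y)$ for every $y\in I_u$. Consequently
\[
\int_0^KJ\leq K+\kappa\sum_{u:\,c_u<K}\int_{I_u}J\leq K+\kappa\int_0^KJ,
\]
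and $\int_0^KJ\leq7K$.

Suppose $j_d$ has a view $U$ as in the statement. Then $c_d<M\leq K$, and Lemma~\ref{lem:view}(b) gives $M\leq c_{d+1}$ whenever $j_{d+1}$ exists. The intervals $(c_d,M]$ of different such buyers are therefore disjoint. Since $J$ is nonincreasing on $(c_d,M]$ and $M-c_d\geq1$,
\[
\int_{c_d}^MJ\geq(M-c_d)J(M)\geq\Psi_\sigma(j_d,U)^{1/6}\geq g^{1/6}.
\]
Summing over these buyers proves the lemma.
\end{proof}

To combine the two lemmas, we need the buyers who can change the tariff to lie on few paths.

\begin{defn}[Stability]
A tariff rule is \emph{$h$-stable} at $N$, with \emph{main tariff} $\sigma^*$, if there are weights $w_i\geq0$ with total $w(N)\leq h$ such that $\sigma(N\setminus E)\in\{\sigma^*,\bot\}$ for every $E\subseteq N$ with $w(E)<1$. It is \emph{firmly} $h$-stable if $\sigma(N\setminus E)=\sigma^*$ for all these $E$.
\end{defn}

\begin{theorem}\label{thm:screen}
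Suppose the tariff rule is $h$-stable at $N$.
\begin{itemize}
\item[(a)] Each good is demanded under $\sigma^*$ by at most $k_0$ of the buyers who are offered $\sigma^*$.
\item[(b)] Let $B\subseteq N$. Suppose each $i\in B$ has an admitted view $U_i$ such that $\sigma(U_i)\neq\sigma^*$ and $i$ is active under $\sigma(U_i)$. If every nested subfamily of these views has at most $T$ distinct tariffs, then $|B|\leq2h+7hTKg^{-1/6}$. For moderate $h$ and $T$, this is at most $\delta k/2$ under \eqref{eq:supply}.
\item[(c)] If the rule is firmly $h$-stable, then all but at most $g+2h$ of the buyers active under $\sigma^*$ have a view with tariff $\sigma^*$ and score at least $g$.
\end{itemize}
\end{theorem}
\begin{proof}
For (a), apply condition (iii) to the last such buyer in the queue.

Call $i$ \emph{heavy} if $w(D_i)\geq1$, and \emph{light} otherwise. Together with $s$, the heavy buyers form a subtree of the critical tree with at most $h$ heavy leaves. They are thus covered by at most $h$ paths from $s$ to heavy leaves. Call a heavy $i$ \emph{plain} if she has a heavy child $i^+$ with $w(D_i\setminus D_{i^+})<1$. This is then her only heavy child. Call the other heavy buyers \emph{exceptional}.

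There are at most $2h$ exceptional buyers. At most $h$ of them have two or more heavy children. To each of the others assign the set $D_i$, minus the subtree of her heavy child if she has one. These sets are disjoint and each has weight at least one.

By Lemma~\ref{lem:view}, every view of a light buyer omits weight less than one. So does every view of a plain buyer $i$ that contains $i^+$. Hence each $i\in B$ is exceptional, or is plain with $i^+\notin U_i$. Along each covering path, the views $U_i$ of the latter buyers are nested, by Lemma~\ref{lem:view}(b). Applying Lemma~\ref{lem:path} to each path and each of its at most $T$ tariffs gives the bound in (b). Its last sentence follows from $Kg^{-1/6}=2mk^{11/12}$.

For (c), give each active buyer $i$ a view that contains a largest child in the active tree, if she has one, and also contains $i^+$ if she is plain. Lemma~\ref{lem:view}(c) provides such a view. Its tariff is $\sigma^*$ unless $i$ is exceptional. By Lemma~\ref{lem:tree}, fewer than $g$ of these views have $\Psi_{\sigma^*}<g$.
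\end{proof}

\section{Near-Optimal Welfare and Budget Balance}
We now construct a stable tariff rule that nearly clears the market. Competitive prices can jump when one buyer leaves, so we smooth them and then round them at random.

For $\theta\in[0,1)$, let $\lceil z\rceil_\theta$ be the least point of $\theta+\mathbb Z$ that is at least $z$. Call $z$ \emph{$\eta$-safe} if its distance from $\theta+\mathbb Z$ exceeds $\eta$. Every number within $\eta$ of an $\eta$-safe number has the same rounding. Every number within $\eta$ of a $2\eta$-safe number is $\eta$-safe. For uniform $\theta$, a given number is $2\eta$-safe with probability at least $1-4\eta$.

Put $\eta=\delta/m$, $\Lambda=\ln(n2^m/\delta)$ and $k'=(1-\varepsilon)k$. For a \emph{scale} $\lambda>0$, put
\[
t=\frac{\delta\lambda}{mk\Lambda},\qquad\beta=\frac{\delta k^2}{\lambda},\qquad\rho=\frac{\delta t}{m}.
\]
For $p\in\mathbb R^m_{\geq0}$, define
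\begin{align*}
f_i(p)&=t\ln\Big(1+\sum_{S\neq\emptyset}\exp\Big(\frac{v_i(S)-p(S)}t-2\Lambda\Big)\Big),\\
\Phi_U(p)&=\sum_{i\in U}f_i(p)+k'\sum_\ell p_\ell+\frac\beta2\|p\|_2^2 .
\end{align*}
Each $f_i$ is convex and nonnegative, and $y_i(p):=-\nabla f_i(p)\geq0$. Let $p^U$ be the unique minimizer of $\Phi_U$ over $p\geq0$, and let $F(U)$ be the minimum. Both depend on $\lambda$.

The coins are uniform shifts $\theta,\theta'\in[0,1)$ and standard Gumbel variables $\gamma_{iS}$ for all labels $i$ and all $S\subseteq[m]$. They are all independent. Let $\xi_{iS}$ be $\gamma_{iS}-\gamma_{i\emptyset}$ clipped to $[-\Lambda,\Lambda]$.

\begin{defn}[Market Tariff]
Suppose $W(U)>0$. The scale of $U$ is $\lambda=2^{\lceil\log_2W(U)\rceil_\theta}$. At this scale, put $\hat p_\ell=\rho\lceil p^U_\ell/\rho\rceil_{\theta'}$. The \emph{market tariff} of $U$ charges buyer $i$
\[
\hat p(S)+t(2\Lambda-\xi_{iS})
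\]
for a nonempty bundle $S$, and nothing for $\emptyset$. Her demand is a utility-maximizing bundle, with ties broken in a fixed order that begins with $\emptyset$. She is active if and only if it is nonempty.

The rule $\sigma(U)$ returns this tariff if all $m+1$ numbers being rounded are $\eta$-safe. Otherwise, or if $W(U)=0$, it returns $\bot$.
\end{defn}

\begin{lemma}\label{lem:stable}
Let $W(N)>0$. For a moderate $h$, this rule is always $h$-stable at $N$, and its main tariff is the market tariff of $N$. It is firmly $h$-stable with probability at least $1-8\delta$. Any nested family of sets with a common scale has a moderate number of distinct tariffs.
\end{lemma}
\begin{proof}
Fix a scale $\lambda$. Suppose $W(U)\leq\lambda$, and let $q$ be competitive for $U$. Then $\|q\|_1\leq\lambda/k$ and $f_i(q)\leq\max_S(v_i(S)-q(S))+t/n$. Therefore
\begin{equation}\label{eq:size}
0\leq F(U)\leq\Phi_U(q)\leq\lambda+t+\delta\lambda/2\leq2\lambda,
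\qquad \|p^U\|_1\leq F(U)/k'\leq4\lambda/k .
\end{equation}
For $U\subseteq V$, strong convexity gives
\[
F(V)-F(U)\geq\Phi_U(p^V)-\Phi_U(p^U)\geq\tfrac\beta2\|p^V-p^U\|_2^2 .
\]
Put $\zeta=\delta^7/(2m^6\Lambda^2)$, so that $\frac\beta2(\eta\rho)^2=\zeta\lambda$ and $1/\zeta$ is moderate. Then
\begin{equation}\label{eq:close}
F(V)-F(U)\leq\zeta\lambda\quad\Longrightarrow\quad\|p^V-p^U\|_\infty\leq\eta\rho .
\end{equation}
Cover $[0,2\lambda]$ by $\lceil2/\zeta\rceil$ intervals of length $\zeta\lambda$. If two nested sets of scale $\lambda$ have $F$ in the same interval and neither gives $\bot$, then they have the same tariff by \eqref{eq:close}. This proves the last assertion.

Now use the scale of $N$, and write $p=p^N$. For $E\subseteq N$ and $p'\geq0$, optimality of $p$ gives
\[
\nabla\Phi_{N\setminus E}(p)\cdot(p'-p)\geq\sum_{i\in E}y_i(p)\cdot(p'-p)\geq-\sum_{i\in E}y_i(p)\cdot p .
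\]
By convexity, $F(N)-F(N\setminus E)\leq\sum_{i\in E}b_i$, where $b_i=f_i(p)+y_i(p)\cdot p$. Since $\nabla\Phi_N(p)\cdot p=0$,
\[
\sum_{i\in N}b_i=\sum_{i\in N}f_i(p)+k'\|p\|_1+\beta\|p\|_2^2\leq2F(N)\leq4\lambda .
\]
Let $\omega_i$ be $i$'s value in an optimal fractional allocation for $N$. Then $W(N)-W(N\setminus E)\leq\sum_{i\in E}\omega_i$. Set
\[
w_i=\frac{b_i}{\zeta\lambda}+\frac{2\omega_i}{\eta W(N)},\qquad h=\frac4\zeta+\frac2\eta .
\]
If $w(E)<1$, then $W(N\setminus E)\geq(1-\eta/2)W(N)$, so their binary logarithms differ by at most $\eta$. At the scale of $N$, the numbers $p_\ell^{N\setminus E}/\rho$ and $p_\ell/\rho$ also differ by at most $\eta$, by \eqref{eq:close}. If $\sigma(N\setminus E)\neq\bot$, safety shows first that the scales agree and then that the rounded prices agree. This is stability. It is firm when all $m+1$ numbers for $N$ are $2\eta$-safe, which has probability at least $1-4\eta(m+1)\geq1-8\delta$.
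\end{proof}

Two difficulties remain. A buyer refused by the score might hold most of the welfare, so we add a premium option that is never refused. Also, unbounded values can create unboundedly many scales along a path. We therefore pay a small reward that induces buyers at very low scales to give up their offers.

The \emph{top} buyer $o$ is the participant with the largest $a_i$, with ties broken by label. Put $a^*=a_o$, $A_i=A(O_i)$ and $Q=A_o$. Let $Q_i$ be the value that $Q$ takes when $v_i$ is replaced by zero. Set $\varphi=\delta/(mk)$ and $\Gamma=2n/\varphi$.

\begin{framed}
\noindent\textbf{Screened Price Mechanism (SPM).} Each participant $i$ has the following options.
\begin{enumerate}
\item Buy her demand, if it is nonempty, under any tariff offered to her.
\item If $a_i>0$, buy a most valuable bundle at the \emph{premium} $P_i$. If $A_i=0$, then $P_i=0$. Otherwise $P_i$ is the least $P\in\{2^z:z\in\mathbb Z\}$ such that $P\geq A_i/H$ and fewer than $H$ predecessors $j$ of $i$ have $a_j\geq P$.
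\item Buy nothing and receive the \emph{reward} $R_i=\max\{0,Q_i/\Gamma-A_i\}$.
\end{enumerate}
She is assigned an option of largest reported utility. Ties are broken in favor of buying.
\end{framed}

Two facts about prices will be used. First,
\begin{equation}\label{eq:premium}
P_i\leq2A_i\qquad\text{and}\qquad P_i\leq2W(N)/H .
\end{equation}
Indeed, for $A_i>0$ the least power of two above $A_i$ meets both conditions in option 2. The number $P_i/2$ fails one of them, so either $P_i/2<A_i/H$, or $H\leq k$ buyers each have $a_j\geq P_i/2$. Second, \emph{every purchase by $i$ costs at least $\varphi A_i$}. This holds for the premium since $\varphi\leq1/H$. A tariff from a view $U$ charges at least $t\Lambda=\varphi\lambda\geq\varphi W(U)\geq\varphi A_i$.

\begin{lemma}\label{lem:ic}
SPM is universally IC and IR.
\end{lemma}
\begin{proof}
Consider the menu consisting of all bundles at the prices of the offered tariffs, all nonempty bundles at price $P_i$, and the reward. SPM maximizes $i$'s reported utility over this menu. By Proposition~\ref{prop:mono} and Lemma~\ref{lem:view}(a), the menu does not depend on her valuation. Further invitations preserve her offers and leave $P_i$ and $A_i$ unchanged.

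It remains to check that $Q_i$ cannot fall when edges are added. Fix the valuations, with $v_i$ replaced by zero. If the top buyer stays the same, then $O_o$ only grows. If she changes, the new top buyer is a new participant. All old participants are reachable without her, so the new $Q$ is at least the old $a^*$, and hence at least the old $Q$. This proves IC, and $R_i\geq0$ gives IR.
\end{proof}

\begin{lemma}\label{lem:feasible}
Under \eqref{eq:supply}, SPM is universally feasible. At most $\delta k$ buyers make a purchase other than under the main tariff.
\end{lemma}
\begin{proof}
If $a^*=0$, nobody buys, so assume $a^*>0$. Set aside $o$ and one buyer attaining $A(O_o)$, if there is one. All others have $Q_i=Q$. If such a buyer makes a purchase and $A_i\leq Q/(3\Gamma)$, then $a_i>0$ and $a_i\geq R_i\geq2Q/(3\Gamma)$. Thus $a_i>Q/(3\Gamma)$. There cannot be two such buyers $i,j$, because $i\in O_j$ or $j\in O_i$. Set this buyer aside as well.

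Every remaining purchaser has $A_i>Q/(3\Gamma)$. Each of her views $U$ either contains $o$ or lies in $O_o$, by Lemma~\ref{lem:view}(b). Hence
\begin{equation}\label{eq:window}
A(U)\in\big(Q/(3\Gamma),\,Q\big]\cup\{a^*\}.
\end{equation}
Since $A(U)\leq W(U)\leq nA(U)$, these views have $O(\log(n\Gamma))$ scales. By Lemma~\ref{lem:stable} and Theorem~\ref{thm:screen}(b), at most $\delta k/2$ of the remaining purchasers use a tariff other than the main one.

Apply \eqref{eq:window} to $U=O_i$ and use $A_i/H\leq P_i\leq2A_i$. The premiums of the remaining purchasers then take $O(\log(\Gamma H))$ values. At most $H$ buyers pay any given positive premium $P$, since each has $a_j\geq P$ and the last of them has fewer than $H$ such predecessors. Finally, $3+O(H\log(\Gamma H))\leq\delta k/2$. Feasibility follows from Theorem~\ref{thm:screen}(a) and $k_0+\delta k\leq k$.
\end{proof}

\begin{lemma}\label{lem:wbb}
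Under \eqref{eq:supply}, SPM is universally WBB.
\end{lemma}
\begin{proof}
If $a^*=0$, no money changes hands. Otherwise let $z$ be the largest power of two with $z\leq a^*$. Every reward is at most $a^*/\Gamma$. We find one purchase that pays for all rewards.

Suppose at least two participants have $a_j\geq z$, and let $i$ be the second of them in the queue. Then $A_i\geq z>a^*/2$, so $R_i=0$. Since $H\geq2$, we have $P_i\leq z\leq a_i$. Thus $i$ buys, and she pays at least $\varphi a^*/2=na^*/\Gamma$.

Otherwise $o$ is the only such participant, and $P_o\leq z\leq a^*$. If $R_o=0$, she buys. If $R_o>0$, then $A_o<a^*/\Gamma$, and \eqref{eq:premium} gives $a^*-P_o\geq(1-2/\Gamma)a^*\geq R_o$. So she buys in this case too. She pays at least $\varphi Q$, while every other buyer has $Q_i\leq Q$ and receives at most $Q/\Gamma$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:welfare}
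Under \eqref{eq:supply}, SPM is universally feasible, IC, IR and WBB. Let it be run with a sufficiently small constant multiple of $\varepsilon$. Then for every network and all valuations, with probability at least $1-\varepsilon$,
\[
\text{welfare}\geq(1-\varepsilon)W(N)\qquad\text{and}\qquad\text{revenue}\geq k\|q\|_1-\varepsilon W(N)
\]
for every competitive price vector $q$ of $N$.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:ic}--\ref{lem:wbb} give the first sentence. For the rest it suffices to obtain errors $O(\varepsilon)$ with parameter $\varepsilon$. Assume $W:=W(N)>0$. Let $\lambda\in[W,2W)$ be the scale of $N$, and let $p=p^N$. By \eqref{eq:size}, $k\|p\|_1\leq8W$ and $\beta p_\ell\leq4\delta k$. Let $X_i$ and $u_i^*$ be the demand and utility of $i$ under the main tariff $\sigma^*$, and let $Y_\ell=|\{i\in N:\ell\in X_i\}|$.

\emph{The market nearly clears.} Optimality of $p$ gives $\sum_iy_{i\ell}(p)\leq k'+\beta p_\ell$, with equality if $p_\ell>0$. Condition on $\theta,\theta'$ and ignore clipping for the moment. The demands are then independent. Adding independent standard Gumbel variables to numbers $x_S$ makes $S$ the maximizer with probability proportional to $e^{x_S}$. Hence $\Pr[\ell\in X_i]=y_{i\ell}(\hat p)$. Since $0\leq\hat p(S)-p(S)\leq\delta t$ for all $S$, this is within a factor $e^{\delta}$ of $y_{i\ell}(p)$.

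Each $Y_\ell$ thus has mean at most $k$. By the Chernoff bound, it is within $\delta k$ of its mean except with probability $2e^{-\delta^2k/3}$. A difference of two Gumbel variables is logistic, so clipping occurs with probability at most $2n2^me^{-\Lambda}=2\delta$. Therefore, with probability $1-O(\delta)$, the rule is firmly stable and
\begin{equation}\label{eq:clear}
Y_\ell\leq k'+O(\delta k)\ \text{ for all }\ell,\qquad\sum_\ell p_\ell Y_\ell\geq k'\|p\|_1-O(\delta W).
\end{equation}
Assume this event. As $\delta=\varepsilon^2$, we have $Y_\ell<k_0$, and at most $mk$ buyers are active. Conditions (ii) and (iii) of Definition~\ref{def:offer} then always hold for $\sigma^*$. By Theorem~\ref{thm:screen}(c), all but $g+2h$ active buyers are offered $\sigma^*$.

\emph{Utilities.} We have $u_i^*\geq0$, and $u_i^*\geq v_i(S)-p(S)-4t\Lambda$ for every nonempty $S$. Sum these inequalities with the weights of an optimal fractional allocation. Its total weight on nonempty bundles is at most $mk$, so
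\begin{equation}\label{eq:util}
\sum_iu_i^*\geq W-k\|p\|_1-8\delta W .
\end{equation}
A buyer who is inactive or is offered $\sigma^*$ gets utility at least $u_i^*$ in SPM. Any other buyer gets at least $a_i-P_i\geq u_i^*-2W/H$. The total utility in SPM is therefore at least $\sum_iu_i^*-2(g+2h)W/H\geq\sum_iu_i^*-\delta W$.

\emph{Payments.} An active buyer who is offered $\sigma^*$ and buys nothing must have a positive reward. She then has $A_i<a^*/\Gamma$, while $a_i\geq t\Lambda\geq\varphi a^*>a^*/\Gamma$. As in Lemma~\ref{lem:feasible}, there is at most one such buyer. By that lemma, all but $O(\delta k)$ active buyers therefore buy $X_i$ under $\sigma^*$ and pay at least $p(X_i)$. The rewards total at most $nW/\Gamma\leq\delta W$. Using \eqref{eq:clear},
\begin{equation}\label{eq:rev}
\text{revenue}\geq\sum_\ell p_\ell Y_\ell-O(\delta k)\|p\|_1-\delta W\geq k'\|p\|_1-O(\delta W).
\end{equation}
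Welfare is total utility plus revenue. By \eqref{eq:util} and \eqref{eq:rev}, it is at least $W-\varepsilon k\|p\|_1-O(\delta W)\geq(1-O(\varepsilon))W$.

\emph{Comparison with competitive prices.} By \eqref{eq:clear} and \eqref{eq:util},
\[
\sum_iv_i(X_i)\geq\sum_iu_i^*+\sum_\ell p_\ell Y_\ell\geq W-\varepsilon k\|p\|_1-O(\delta W).
\]
By \eqref{eq:dual}, \eqref{eq:clear} and $k\|q\|_1\leq W$,
\[
\sum_iv_i(X_i)\leq W-\sum_\ell q_\ell(k-Y_\ell)\leq W-\varepsilon k\|q\|_1+O(\delta W).
\]
Hence $k\|p\|_1\geq k\|q\|_1-O(\varepsilon W)$, and \eqref{eq:rev} completes the proof.
\end{proof}

For $m=1$, the $(k+1)$st highest value is a competitive price. SPM thus matches both the welfare and the revenue of a Vickrey auction held among the entire network, up to $\varepsilon W(N)$. The next proposition shows that the supply must grow with $n$.

\begin{prop}\label{prop:lower}
Let $m=1$. Suppose a feasible mechanism is IC, IR and WBB in expectation, and its expected welfare is at least half the optimum on every path. Then $k=\Omega(\log n)$.
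\end{prop}
\begin{proof}
Let $n\geq4d\cdot9^d$, and take a path of $d$ consecutive blocks of $4\cdot9^d$ buyers. In each block $u$, independently, one uniformly chosen buyer has value $9^u$ and the others have value zero. Fix $u$ and the choices in the other blocks, and write $z=9^u$. The earlier blocks have total value at most $z/8$.

Suppose $i$ is chosen in block $u$. If she bids $z/2$ and invites nobody, the welfare guarantee makes her win with probability at least $1/4$. By IR, her expected payment is at most $z/2$ times this probability. The deviation gives her at least $z/8$, so truthful reporting does too. Let $\pi_i$ be her winning probability when she is truthful.

Now let all of block $u$ have value zero. By bidding $z$, each member $i$ could get utility at least $z/8-z\pi_i$. By IC, IR and WBB, these numbers sum to at most the welfare, which is below $2\cdot9^d$. So the average of $\pi_i$ over the block is at least $1/8-1/(2z)>1/16$. Every block therefore receives at least $1/16$ of a unit in expectation, and $k\geq d/16$.
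\end{proof}

\section{Near-Optimal Revenue}
Now let the valuations be drawn independently from a known prior with $\mathbb E[a_i]<\infty$, and let bids range over its type space. The prior may correlate a buyer's values for different bundles. The network is still arbitrary and unknown. Let $\mathrm{OPT}(\nu)$ be the supremum of the expected revenue of Bayesian incentive-compatible, interim individually rational auctions with direct access to $\nu$ buyers.

Let $\mathcal R(x)$ be the supremum of the revenue of a single-buyer mechanism that is truthful and IR in expectation and sells each good with ex ante probability at most $x$. This function is nondecreasing and is constant for $x\geq1$. Running a mechanism only with probability $c$ shows that $\mathcal R(cx)\geq c\mathcal R(x)$ for $c\in[0,1]$. The interim mechanism faced by a uniformly random buyer of an auction sells each good with probability at most $k/\nu$. Hence, as in \cite{alaei14},
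\begin{equation}\label{eq:exante}
\mathrm{OPT}(\nu)\leq\nu\,\mathcal R(k/\nu).
\end{equation}

We may assume that single-buyer mechanisms have nonnegative payments and are ex post IR. Indeed, if the expected payments have infimum $-c<0$, then every type has utility at least $c$, and all payments can be raised by $c$. Each expected payment can then be collected in proportion to the reported value of the realized bundle.

For each possible estimate $\hat\nu\geq k/2$ of the market size, fix such a mechanism $\mathcal M_{\hat\nu}$. We choose it to sell each good with probability at most $x=(1-\varepsilon)k/\hat\nu$ and to earn at least $(1-\varepsilon)\mathcal R(x)$. Give each buyer her own independent coins for these mechanisms, and an independent uniform $\tau_i\in[0,1]$.

\begin{defn}[Bayesian Tariff]
In the tariff indexed by $\hat\nu$, a buyer's demand and payment are her outcome in $\mathcal M_{\hat\nu}$. She is active if her demand is nonempty or $\tau_i\leq k/(2\hat\nu)$. Put $z(U)=\log_{1+\varepsilon}\max\{|U|,k/2\}$, and let $\theta$ be a uniform shift. The rule $\sigma(U)$ returns the tariff indexed by $\hat\nu(U)=(1+\varepsilon)^{\lceil z(U)\rceil_\theta}$ if $z(U)$ is $\delta$-safe, and $\bot$ otherwise.
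\end{defn}

\begin{framed}
\noindent\textbf{Screened Lottery Mechanism (SLM).} Each of the first $H$ buyers in the queue faces a fixed single-buyer mechanism with revenue at least $(1-\varepsilon)\mathcal R(1)$. Every other participant receives her outcome under the offered tariff $\hat\nu$ for which $\mathcal M_{\hat\nu}$ has the largest expected utility for her reported valuation. If she has no offer, she gets nothing and pays nothing.
\end{framed}

\begin{theorem}\label{thm:revenue}
Under \eqref{eq:supply}, SLM is IC in expectation over its coins, for all reports of the other buyers. It is universally feasible and IR, and it never pays a buyer. When run with a sufficiently small constant multiple of $\varepsilon$, it earns expected revenue at least $(1-\varepsilon)\mathrm{OPT}(|N|)$ on every network.
\end{theorem}
\begin{proof}
A buyer's place in the queue does not depend on her report. By Proposition~\ref{prop:mono}, the set of indices offered to her does not depend on her valuation or her own coins, and it grows with her invitations. This gives IC. IR and nonnegative payments are inherited from the single-buyer mechanisms.

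Let $\nu=|N|$, $h=4/(\varepsilon\delta)$ and $w_i=h/\max\{\nu,k/2\}$. If $w(E)<1$, then
\[
0\leq z(N)-z(N\setminus E)\leq-\log_{1+\varepsilon}(1-1/h)\leq\delta .
\]
So the rule is $h$-stable, with main tariff $\sigma^*$ indexed by $\hat\nu(N)$. It is firmly stable when $z(N)$ is $2\delta$-safe, which has probability at least $1-4\delta$. There are $O(1+\varepsilon^{-1}\ln n)$ possible indices. By Theorem~\ref{thm:screen}(a) and (b), at most $k_0+\delta k/2+H\leq k$ copies of each good are sold.

Each of the first $H$ buyers pays at least $(1-\varepsilon)\mathcal R(k/\nu)$ in expectation, so by \eqref{eq:exante} we may assume $\nu>H$. Fix a shift for which $z(N)$ is $2\delta$-safe. The ex ante bound $x$ of the main tariff is at least $1$ if $\nu\leq k/2$, and at least $(1-2\varepsilon)k/\nu$ otherwise. Its mechanism therefore earns at least $(1-3\varepsilon)\mathcal R(k/\nu)$.

Call $i$ \emph{spoiled} if the set of tariffs offered to her is not exactly $\{\sigma^*\}$. This event is independent of her valuation and coins. By \eqref{eq:exante}, it suffices to show that the expected number of spoiled buyers is $O(\varepsilon\nu)$. Put $\alpha=k/(2\hat\nu(N))$, so that $\alpha\nu\geq\min\{\nu/2,k/4\}\geq H/2$. A buyer can be spoiled for three reasons.

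First, condition (ii) or (iii) may fail for $\sigma^*$. Under $\sigma^*$, each good has expected total demand at most $(1-\varepsilon)k$, and the expected number of active buyers is at most $3mk/2$. By the Chernoff bound, this failure has probability at most $(m+1)e^{-\Omega(\varepsilon^2k)}\leq\varepsilon$.

Second, she may have no view with tariff $\sigma^*$ and score at least $g$. Independently of this event, $\tau_i\leq\alpha$ holds with probability $\alpha$, and then she is active under $\sigma^*$. By Theorem~\ref{thm:screen}(c), the expected number of such buyers is at most $(g+2h)/\alpha\leq\varepsilon\nu$.

Third, she may be offered another tariff. This requires $\nu>k/2$, since otherwise $z(U)=z(N)$ for all views. Every view has $\hat\nu(U)\leq\hat\nu(N)$, so the independent event $\tau_i\leq\alpha$ makes her active under that tariff. By Theorem~\ref{thm:screen}(b), the expected number of such buyers is at most $\delta k/(2\alpha)\leq2\delta\nu$.
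\end{proof}

\section{Conclusions}
With a supply polynomial in $m$, $\log n$ and $1/\varepsilon$, a seller who depends on invitations loses only an $\varepsilon$ fraction of the optimal welfare and never runs a deficit. With an i.i.d.\ prior, she can instead secure all but an $\varepsilon$ fraction of the optimal revenue. Both results hold on every network and for arbitrary valuations over sets of goods. Both follow from Theorem~\ref{thm:screen}, which applies to any tariff rule that is stable and changes rarely along nested markets.

The results are asymptotic. The exponent $C$ given by our proofs is large and has not been optimized. For fixed $m$ and $\varepsilon$, Theorem~\ref{thm:welfare} and Proposition~\ref{prop:lower} place the required supply between $\Omega(\log n)$ and $(\log n)^{O(1)}$, and its exact order is open. SPM examines only $O(n^3)$ views, but it reads each valuation as a table of $2^m$ numbers. It also remains open whether the dependence on $m$ can be made polylogarithmic, and what can be achieved when buyers may create false identities.

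\end{document}
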